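\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\cE{\mathcal{E}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{A short construction of cosine sums with few zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ju\v{s}kevi\v{c}ius and Sahasrabudhe, and independently Konyagin, proved that a sum of $N$ distinct cosines can have just $O((N\log N)^{2/3})$ zeros in a period. We give a short, self-contained proof, based on Rolle's theorem and a first moment calculation. The proof also removes the logarithm: for every $N$ there is such a sum with $O(N^{2/3})$ zeros.
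\end{abstract}

\maketitle

\section{Introduction}

Problem 22 of Littlewood's book \cite{Lit} asks how few real zeros the cosine polynomial
\[ f_A(x):=\sum_{a\in A}\cos(ax) \]
can have, when $A$ is a set of $N$ non-negative integers. Littlewood suggested that the answer is close to $N$. This was refuted by Borwein, Erd\'elyi, Ferguson and Lockhart \cite{BEFL}, whose examples have $O(N^{5/6}\log N)$ zeros in a period. In 2020, Ju\v{s}kevi\v{c}ius and Sahasrabudhe \cite{JS} and Konyagin \cite{Kon} independently lowered this to $O((N\log N)^{2/3})$.

The purpose of this note is to give a simple proof of their theorem, in a slightly stronger form. We write $Z_I(f)$ for the number of zeros of $f$ in an interval $I$, counted with multiplicity, and put $Z(f):=Z_{[0,2\pi)}(f)$. All implied constants are absolute.

\begin{theorem}\label{thm:main1}
For every $N\geq 1$, some set $A$ of $N$ positive integers satisfies
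\[ Z(f_A)=O(N^{2/3}). \]
\end{theorem}

The known lower bounds are far smaller. Erd\'elyi \cite{Erdelyi} and Sahasrabudhe \cite{Sah} showed that $Z(f_A)$ tends to infinity with $N$, and Bedert \cite{Bed} has proved that $Z(f_A)\geq(\log\log N)^{1-o(1)}$.

The examples in \cite{BEFL} and \cite{JS} come from the random polynomial
\begin{equation}\label{eq:model}
f(x)=\sum_{k=0}^n\cos(kx)-\sum_{k=0}^m\eps_k\cos(kx).
\end{equation}
Here and below, the letter $\eps$ with a subscript denotes independent uniform elements of $\{0,1\}$. Our argument also gives a short proof of the second main theorem of \cite{JS}, which shows that the logarithm is really present in this model.\footnote{If $m=n$ then $f$ may vanish identically, and we set $Z(0)=0$.}

\begin{theorem}[Ju\v{s}kevi\v{c}ius and Sahasrabudhe]\label{thm:main2}
For $2\leq m\leq n$, the polynomial \eqref{eq:model} satisfies
\[ \EE\,Z(f)=\Theta\left(\frac{n\log m}{\sqrt m}+m\right). \]
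\end{theorem}

Both theorems rest on one deterministic inequality. To state it, put $T:=n+1/2$ and let
\[ D_n(x):=\frac12+\sum_{k=1}^n\cos(kx)=\frac{\sin(Tx)}{2\sin(x/2)} \]
be the Dirichlet kernel. To a real cosine polynomial $g$ we associate
\[ h(x):=2\sin(x/2)\,g(x)\qquad\text{and}\qquad \cE(g):=\{x\in[0,2\pi]:|h(x)|\leq1\}, \]
and we write $|\cE(g)|$ for the Lebesgue measure of this set.

\begin{theorem}\label{thm:det}
If $g$ is a non-zero real cosine polynomial of degree at most $m$, and $n>m$, then
\[ Z(D_n-g)\leq\frac{2T}{\pi}|\cE(g)|+10m+5. \]
\end{theorem}

The idea of using polynomials $D_n-g$, whose zeros are confined to $\cE(g)$, is due to \cite{BEFL}. An inequality of the above shape is proved in \cite[Lemma 3.1]{JS} for coefficients in $\{0,1\}$ and $m\leq n^{1-\alpha}$, with a constant depending on $\alpha>0$ and an extra term $O(n^{0.6})$. The proof there bounds the number of zeros in each short interval separately, through estimates for high derivatives of $D_n$, and uses the Erd\H{o}s--Tur\'an theorem near the origin. Larger $m$ require a further argument, based on an inequality of Hal\'asz. We keep the way in which \cite{JS} counts the intervals that meet $\cE(g)$, and replace all the rest by two applications of Rolle's theorem. The Berry--Esseen theorem also disappears from the proof of Theorem~\ref{thm:main1}, which quotes nothing beyond calculus. We have seen only the abstract of Konyagin's note \cite{Kon}, so we cannot compare methods with it or exclude an overlap in individual steps. The bound stated there contains the logarithm.

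\subsection{Outline of the proofs}
Multiplying $D_n-g$ by $2\sin(x/2)$ turns it into $F=\sin(Tx)-h$. Passing from $F$ to $F''+T^2F$ annihilates the term $\sin(Tx)$, and leaves a function with only $O(m)$ zeros in a period. By Rolle's theorem, this operation loses at most two zeros in any interval of length $\pi/T$. Since only $T|\cE(g)|/\pi+O(m)$ such intervals are needed to cover $\cE(g)$, Theorem~\ref{thm:det} follows.

It remains to make $|\cE(g)|$ small. For random $g$, the probability that $x\in\cE(g)$ is $O(1/\sigma)$, where $\sigma$ is the standard deviation of $h(x)$. In the model \eqref{eq:model}, $\sigma$ is about $x\sqrt m$, and integrating $1/x$ produces the logarithm. We instead toss one coin for a whole block of consecutive frequencies. A few long blocks increase $\sigma$ near the origin by enough to make the integral converge.

Section~\ref{sec:model} is used only for Theorem~\ref{thm:main2}, and a reader interested in Theorem~\ref{thm:main1} can skip it.

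\section{A deterministic bound from Rolle's theorem}\label{sec:det}

Here we prove Theorem~\ref{thm:det}. The form of Rolle's theorem that we need is classical; it is a special case of the theory of P\'olya \cite{Pol}.

\begin{lemma}\label{lem:rolle}
Let $F:\R\to\R$ be analytic, with $F''+T^2F\not\equiv0$, and let $I=(a,a+\pi/T)$. Then
\[ Z_I(F)\leq 2+Z_I(F''+T^2F). \]
\end{lemma}

\begin{proof}
The function $u(x)=\sin(T(x-a))$ is positive on $I$ and satisfies $u''=-T^2u$. So on $I$ we have
\[ \big(u^2(F/u)'\big)'=(F'u-Fu')'=u\,(F''+T^2F). \]
Multiplying or dividing by $u$ does not change the number of zeros in $I$. By Rolle's theorem, each of the two differentiations lowers it by at most one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $F:=2\sin(x/2)(D_n-g)=\sin(Tx)-h$. By the identity
\begin{equation}\label{eq:tele}
2\sin(x/2)\cos(kx)=\sin\big((k+\tfrac12)x\big)-\sin\big((k-\tfrac12)x\big),
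\end{equation}
we can write $h=\sum_{k=0}^m b_k\sin((k+\frac12)x)$, with the $b_k$ not all zero. Since $m<n$, the function
\[ H:=F''+T^2F=-\sum_{k=0}^m b_k\big(T^2-(k+\tfrac12)^2\big)\sin\big((k+\tfrac12)x\big) \]
is not identically zero. As $e^{i(m+1/2)x}H$ is a polynomial of degree at most $2m+1$ in $e^{ix}$, the function $H$ has at most $2m+1$ zeros modulo $2\pi$. Also, $h^2-1=(2-2\cos x)g^2-1$ is a cosine polynomial of degree at most $2m+1$, equal to $-1$ at the origin. So it has at most $4m+2$ zeros modulo $2\pi$.

Choose $\theta$ so that $F$ has no zero in $\theta+(\pi/T)\Z$. These points cut $(\theta,\theta+2\pi)$ into $2n+1$ open intervals of length $\pi/T$, which we call \emph{cells}. At a zero of $F$ we have $|h|=|\sin(Tx)|\leq1$. Hence a cell containing a zero of $F$ either has $|h|\leq1$ throughout, or contains a zero of $h^2-1$. Since $|h|$ has period $2\pi$, there are at most $T|\cE(g)|/\pi$ cells of the first kind and at most $4m+2$ of the second. Summing Lemma~\ref{lem:rolle} over these cells gives
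\[ Z(D_n-g)\leq Z_{(\theta,\theta+2\pi)}(F)\leq 2\Big(\frac T\pi|\cE(g)|+4m+2\Big)+(2m+1).\qedhere \]
\end{proof}

\section{A probabilistic construction with small $|\cE(g)|$}\label{sec:blocks}

Our aim in this section is to choose the set $B$ of frequencies to be deleted from $D_n$.

\begin{lemma}\label{lem:blocks}
For every integer $J\geq0$ there is a set $B\subseteq\{1,\ldots,6\cdot3^J\}$ such that $g=\frac12+f_B$ satisfies $|\cE(g)|=O(3^{-J/2})$.
\end{lemma}

We need a standard inequality of Littlewood--Offord type (compare \cite{Erdos}), which we prove by Esseen's method \cite{Ess}.

\begin{lemma}\label{lem:LO}
Let $X=b+\sum_k\eps_ka_k$ be a finite sum, where $b\in\R$ and $a_k\in[-2,2]$. If $X$ has standard deviation $\sigma>0$, then $\PP(|X|\leq1)\leq6/\sigma$.
\end{lemma}

\begin{proof}
We have $\sigma^2=\sum_ka_k^2/4$, and $0\leq\cos y\leq e^{-y^2/2}$ for $|y|\leq1$. Therefore
$|\EE\,e^{itX}|=\prod_k|\cos(ta_k/2)|\leq e^{-\sigma^2t^2/2}$ for $|t|\leq1$. The function
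\[ K(y):=\int_{-1}^1(1-|t|)e^{ity}\,dt=\Big(\frac{\sin(y/2)}{y/2}\Big)^2 \]
is non-negative, and is at least $1/2$ on $[-1,1]$. Thus
\[ \PP(|X|\leq1)\leq2\,\EE\,K(X)\leq2\int_{-1}^1e^{-\sigma^2t^2/2}\,dt\leq\frac{2\sqrt{2\pi}}{\sigma}\leq\frac6\sigma.\qedhere \]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
Starting from $1$, lay out disjoint blocks of consecutive integers end to end, using $3^{J-j}$ pairs of adjacent blocks of length $2^j$ for each $j=0,\ldots,J$. Their total length is $2\sum_j2^j3^{J-j}<6\cdot3^J$. Let $B$ be the union of those blocks $I$ for which $\eps_I=1$.

If $I$ has length $\ell$ and midpoint $c$, then \eqref{eq:tele} telescopes to give
\[ a_I(x):=2\sin(x/2)f_I(x)=2\sin(\ell x/2)\cos(cx). \]
So $h(x)=\sin(x/2)+\sum_I\eps_Ia_I(x)$ has the form required in Lemma~\ref{lem:LO}. A pair of adjacent blocks of length $\ell$, with midpoints $c$ and $c+\ell$, contributes
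\[ \sin^2(\ell x/2)\big(\cos^2(cx)+\cos^2((c+\ell)x)\big)=\frac{1-\cos(\ell x)}2\,\big(1+\cos(\ell x)\cos((2c+\ell)x)\big) \]
to $\Var h(x)$. This is at least $1/8$ whenever $|\cos(\ell x)|\leq1/2$.

Let $S_j$ be the set of $x\in[0,2\pi]$ whose distance from $\pi\Z$ lies between $2^{-j}\pi/3$ and $2^{1-j}\pi/3$. Then $|S_j|\leq5\cdot2^{-j}$, and $S_0,\ldots,S_J$ cover $[0,2\pi]$ apart from a set of measure at most $5\cdot2^{-J}$. For $x\in S_j$ with $j\leq J$ we have $|\cos(2^jx)|\leq1/2$, and so $\Var h(x)\geq3^{J-j}/8$. By Lemma~\ref{lem:LO},
\[ \EE\,|\cE(g)|=\int_0^{2\pi}\PP(|h(x)|\leq1)\,dx\leq5\cdot2^{-J}+\sum_{j=0}^J5\cdot2^{-j}\cdot\frac{6\sqrt8}{3^{(J-j)/2}}=O(3^{-J/2}), \]
because $\sqrt3<2$. Some choice of $B$ does at least as well as the average.
\end{proof}

\section{Three estimates for the original model}\label{sec:model}

We now collect what is needed for Theorem~\ref{thm:main2}. The first two estimates follow \cite[Observation 3.4 and Lemma 4.1]{JS}, and we include their proofs. For the third, a moment calculation replaces the two-dimensional Berry--Esseen theorem used in \cite{JS}.

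\begin{observation}\label{obs:lower}
Under the hypotheses of Theorem~\ref{thm:det}, we have $Z(D_n-g)\geq\frac T\pi|\cE(g)|-8m-5$.
\end{observation}

\begin{proof}
Form the cells of Section~\ref{sec:det}, now with $\theta=\pi/(2T)$, so that $\sin(Tx)$ takes the values $1$ and $-1$ at the two ends of each cell. At least $T|\cE(g)|/\pi$ cells contain a point with $|h|\leq1$. Discard the cell containing $2\pi$, and the at most $8m+4$ cells whose closure contains a zero of $h^2-1$. On the closure of each remaining cell we have $|h|<1$ and $\sin(x/2)\neq0$. So $\sin(Tx)-h$ changes sign there, and $D_n-g$ has a zero in the cell.
\end{proof}

For the rest of this section, $f$ is the polynomial \eqref{eq:model} and $n\geq m\geq m_0$, where $m_0$ is a large absolute constant. Thus $f=D_n-g$, where $g=-\frac12+\sum_{k=0}^m\eps_k\cos(kx)$, and
\begin{equation}\label{eq:moments}
\EE\,g(x)=\frac{D_m(x)}2-\frac14,\qquad \Cov\big(g(x),g(y)\big)=\frac{1+D_m(x-y)+D_m(x+y)}8.
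\end{equation}

\begin{lemma}\label{lem:measure}
We have $\EE\,|\cE(g)|=\Theta(m^{-1/2}\log m)$.
\end{lemma}

We use the classical Berry--Esseen theorem \cite[Section XVI.5]{Fel}: if $X=\sum_kX_k$ is a finite sum of independent bounded real random variables, with $\Var X=\sigma^2>0$, and $G$ is normal with the same mean and variance as $X$, then
\[ \sup_t|\PP(X\leq t)-\PP(G\leq t)|\leq6\sigma^{-3}\sum_k\EE|X_k-\EE X_k|^3. \]

\begin{proof}[Proof of Lemma~\ref{lem:measure}]
Let $m^{-1/2}\leq x\leq\pi-m^{-1/2}$. Then $D_m(2x)=O(\sqrt m)$, so by \eqref{eq:moments} the variable $h(x)$ has mean in $[-1,1]$ and standard deviation $\sigma=\Theta(x\sqrt m)=\Omega(1)$. The corresponding normal variable therefore lies in $[-1,1]$ with probability $\Theta(1/\sigma)$. Each summand of $h(x)$ is within $x$ of its mean, so the Berry--Esseen error is at most $6x/\sigma$. Hence
\[ \PP(|h(x)|\leq1)=\Theta\Big(\frac1{x\sqrt m}\Big)+O\Big(\frac1{\sqrt m}\Big). \]
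The lemma follows on integrating, since the omitted part of $[0,\pi]$ has measure $2m^{-1/2}$ and $\cE(g)$ is symmetric about $\pi$.
\end{proof}

\begin{lemma}\label{lem:signs}
We have $\EE\,Z(f)=\Omega(m)$.
\end{lemma}

\begin{proof}
Put $\delta=3\pi/(2m+1)$, so that $D_m(\delta)=-1/(2\sin(\delta/2))\leq-m/5$. Suppose that $x$ and $y=x+\delta$ lie in $[\pi/4,3\pi/4]$, and let $Y=f(x)f(y)$. The quantities $\EE f(x)$, $\EE f(y)$ and $D_m(x+y)$ are all $O(1)$, so \eqref{eq:moments} gives $\EE\,Y=D_m(\delta)/8+O(1)\leq-m/50$. The fourth moment of a linear combination of independent random signs is at most three times the square of its variance, and so $\EE\,Y^2\leq\EE f(x)^4+\EE f(y)^4=O(m^2)$. By the Cauchy--Schwarz inequality,
\[ m/50\leq\EE\big(|Y|\mathbf 1_{Y<0}\big)\leq\big(\EE\,Y^2\cdot\PP(Y<0)\big)^{1/2}. \]
Thus $f$ changes sign in $(x,y)$ with probability $\Omega(1)$. There are $\Omega(m)$ disjoint intervals of this kind.
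\end{proof}

\section{Proofs of Theorems~\ref{thm:main1} and~\ref{thm:main2}}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
If $N\leq216$, take $A=\{1,\ldots,N\}$, for which $Z(f_A)\leq2N$. Otherwise choose $J$ with $3^J\leq N^{2/3}<3^{J+1}$, and put $m=6\cdot3^J<N$. Take $B$ and $g$ from Lemma~\ref{lem:blocks}, and set
\[ n=N+|B|,\qquad A=\{1,\ldots,n\}\setminus B. \]
Then $m<n<2N$, $|A|=N$ and $f_A=D_n-g$. Theorem~\ref{thm:det} gives
\[ Z(f_A)=O\big(N3^{-J/2}+3^J\big)=O(N^{2/3}).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Suppose first that $m_0\leq m<n$, and note that $g\neq0$ because its constant term is $\pm1/2$. The upper bound follows from Theorem~\ref{thm:det} and Lemma~\ref{lem:measure}. For the lower bound, Lemma~\ref{lem:measure}, Observation~\ref{obs:lower} and Lemma~\ref{lem:signs} give, in turn,
\[ \frac{n\log m}{\sqrt m}+m=O\big(n\,\EE|\cE(g)|+m\big)=O\big(\EE\,Z(f)+m\big)=O\big(\EE\,Z(f)\big). \]

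In the remaining cases the claim is that $\EE\,Z(f)=\Theta(n)$, and we always have $Z(f)\leq2n$. If $m=n\geq m_0$, the lower bound is Lemma~\ref{lem:signs}. If $m<m_0$, then with probability at least $2^{-m_0}$ every $\eps_k$ is zero, in which case $f$ vanishes at $2\pi j/(n+1)$ for $j=1,\ldots,n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bed}
B.~Bedert.
\newblock An improved lower bound for a problem of Littlewood on the zeros of cosine polynomials.
\newblock arXiv:2407.16075, 2024.

\bibitem{BEFL}
P.~Borwein, T.~Erd\'elyi, R.~Ferguson, and R.~Lockhart.
\newblock On the zeros of cosine polynomials: solution to a problem of Littlewood.
\newblock {\em Ann. of Math.}, 167:1109--1117, 2008.

\bibitem{Erdelyi}
T.~Erd\'elyi.
\newblock The number of unimodular zeros of self-reciprocal polynomials with coefficients in a finite set.
\newblock {\em Acta Arith.}, 176:177--200, 2016.

\bibitem{Erdos}
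P.~Erd\H{o}s.
\newblock On a lemma of Littlewood and Offord.
\newblock {\em Bull. Amer. Math. Soc.}, 51:898--902, 1945.

\bibitem{Ess}
C.-G.~Esseen.
\newblock On the Kolmogorov--Rogozin inequality for the concentration function.
\newblock {\em Z. Wahrsch. Verw. Gebiete}, 5:210--216, 1966.

\bibitem{Fel}
W.~Feller.
\newblock {\em An Introduction to Probability Theory and Its Applications, Vol.~II}.
\newblock Wiley, New York, second edition, 1971.

\bibitem{JS}
T.~Ju\v{s}kevi\v{c}ius and J.~Sahasrabudhe.
\newblock Cosine polynomials with few zeros.
\newblock {\em Bull. London Math. Soc.}, 53:877--892, 2021.
\newblock Statement numbers refer to arXiv:2005.01695.

\bibitem{Kon}
S.~V. Konyagin.
\newblock On zeros of sums of cosines.
\newblock {\em Math. Notes}, 108:538--541, 2020.

\bibitem{Lit}
J.~E. Littlewood.
\newblock {\em Some Problems in Real and Complex Analysis}.
\newblock Heath, Lexington, Massachusetts, 1968.

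\bibitem{Pol}
G.~P\'olya.
\newblock On the mean-value theorem corresponding to a given linear homogeneous differential equation.
\newblock {\em Trans. Amer. Math. Soc.}, 24:312--324, 1922.

\bibitem{Sah}
J.~Sahasrabudhe.
\newblock Counting zeros of cosine polynomials: on a problem of Littlewood.
\newblock {\em Adv. Math.}, 343:495--521, 2019.

\end{thebibliography}

\end{document}
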